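\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{conj}[thm]{Conjecture}
\newcommand{\forb}{\mathrm{forb}}
\newcommand{\ncols}[1]{\|#1\|}
\title{Repeated columns: the leading constant and the four-rowed case}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
Fix $k,t\ge1$. Suppose that a family of subsets of $[m]$ admits no disjoint $k$-sets $S,T$ such that $t$ members contain $S$ and miss $T$, while $t$ members contain $T$ and miss $S$. Anstee and Lu proved that the family has $O(m^k)$ members. We show that the maximum is $(t+o(1))\binom mk$.

For $k=2$ we also show that the bound stays quadratic when the forbidden configuration is enlarged as far as the product constructions permit on four rows. This completes the proof of the conjecture of Anstee and Sali for all $4$-rowed configurations.
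\end{abstract}

\section{Introduction}

We identify a family of subsets of $[m]$ with its $m$-rowed incidence matrix, and a column with the set of rows in which it is 1. All matrices are (0,1)-matrices. A matrix is \emph{simple} if its columns are distinct. We write $\ncols A$ for the number of columns of $A$ and $\mu(\alpha,A)$ for the multiplicity of the column $\alpha$. The restriction $A|_R$ to a set $R$ of rows keeps all columns, so it need not be simple. The \emph{trace} of a column on $R$ is its restriction to $R$.

We write $F\prec A$, and call $F$ a \emph{configuration} in $A$, if some submatrix of $A$ equals $F$ after permuting rows and columns. The largest $\ncols A$ for a simple $m$-rowed $A$ with $F\not\prec A$ is denoted $\forb(m,F)$. The matrix $t\cdot F$ repeats every column of $F$ $t$ times.

Let $I_g$, $I_g^c$ and $T_g$ be the $g\times g$ identity matrix, its complement, and the matrix with 1's on and above the diagonal. The product $A_1\times\cdots\times A_p$ has one column for each way of stacking a column from each factor. Let $X(F)$ be the least $p$ such that $F$ is a configuration in every $p$-fold product of large matrices of these three kinds.

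\begin{conj}[Anstee and Sali \cite{AS05}]\label{grand}
$\forb(m,F)=\Theta(m^{X(F)-1})$.
\end{conj}

The conjecture holds for three rows \cite{AS05} and for two columns \cite{AK}. It is false in general, as Anstee, Sali and Wu \cite{ASW} recently showed. See \cite{survey} for its history.

Let $F_{0,k,k,0}$ be the $2k\times2$ matrix with $k$ rows $[1\,0]$ and $k$ rows $[0\,1]$. Anstee and Lu \cite{AL} proved that $\forb(m,t\cdot F_{0,k,k,0})=\Theta(m^k)$. Our first result determines the constant.

\begin{thm}\label{constant}
For fixed $k,t\ge1$,
$$\forb(m,t\cdot F_{0,k,k,0})=(t+o(1))\binom mk .$$
\end{thm}

The case $t=1$ is due to Frankl, F\"uredi and Pach \cite{FFP}, and the case $k=1$ is also known \cite{survey}.

Anstee and Lu presented their case $k=2$ as a step towards quadratic bounds for two larger matrices, $F_6(t)$ and $F_7(t)$ of \cite{survey}. These were the cases missing from Conjecture~\ref{grand} for four rows. To state our second result, take all columns $(x_1,x_2,x_3,x_4)$ satisfying the conditions below, using those of sum 2 exactly $t$ times and the others once:
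$$\begin{array}{ll}
G_1(t):& x_1+x_2\le1,\quad x_3+x_4\ge1,\quad x_1\le x_3;\\
G_2(t):& x_1+x_2\le1,\quad x_2+x_3\ge1\quad(\hbox{hence }x_1\le x_3);\\
G_3(t):& x_1+x_2=1,\quad x_4\le x_3.
\end{array}$$
Thus $G_1(t)$ and $G_2(t)$ both have $t$ copies of each of $0011$, $1010$, $0110$, $0101$, and so contain $t\cdot F_{0,2,2,0}$. Both have the columns $1011$, $0111$, $0010$. The remaining column is $0001$ in $G_1(t)$ and $0100$ in $G_2(t)$. Each of these two matrices is its own complement, up to permutations.

\begin{thm}\label{four}
For fixed $t\ge1$ and $i=1,2,3$, we have $\forb(m,G_i(t))=\Theta(m^2)$.
\end{thm}

The case $t=1$ is due to Anstee and Fleming \cite{AF}. The matrix $G_3(t)$ was settled by Anstee, Raggi and Sali \cite{ARS}, and we obtain a short proof along the way.

Section~\ref{induction} proves Theorem~\ref{four} and Section~\ref{leading} proves Theorem~\ref{constant}. The two proofs are independent. In Section~\ref{consequences} we check that every $4$-rowed $F$ with $X(F)\le3$, including $F_6(t)$ and $F_7(t)$, lies in some $G_i(t)$.

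\section{A Two-Step Induction}\label{induction}

The idea of deleting rows while allowing bounded column multiplicities comes from \cite{AL}. We apply it twice, and each time we record which of two merging columns has the high multiplicity.

For distinct rows $r,u$ of a matrix $A$ and $p\in\{0,1\}^2$, let $Q(r,u,p)$ be the following simple matrix on the other rows. It consists of those $\gamma$ for which $(p,\gamma)$ is a column of $A$ and $\mu((q,\gamma),A)\ge t$ for all three $q\ne p$. Here the first two entries belong to rows $r,u$, in that order.

\begin{lemma}\label{squares}
Let $K\ge2$, and let $A_0$ be a simple $m$-rowed matrix with $\ncols{A_0}>4t^2Km^2$. Then some restriction $A$ of $A_0$, on $n\ge2$ rows, satisfies
$$\sum_{r\ne u}\sum_p\ncols{Q(r,u,p)}>Kn(n-1).$$
\end{lemma}

\begin{proof}
Put $\Phi(B)=\sum_\alpha\min\{\mu(\alpha,B),2t\}$, summed over distinct columns. Deleting a row merges pairs of columns $(0,\gamma),(1,\gamma)$. Each pair lowers $\Phi$ by at most $2t$. It lowers $\Phi$ only if both columns occur and one has multiplicity at least $t$.

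Choose a minimal nonempty set $R_1$ of rows with $\Phi(A_0|_{R_1})>4t^2K|R_1|^2$. Then $|R_1|\ge2$. For $r\in R_1$ and $e\in\{0,1\}$, let $C_r^e$ be the simple matrix of those $\gamma$ for which $A_0|_{R_1}$ has $(e,\gamma)$ at least $t$ times and $(1-e,\gamma)$ at least once, the first entry being in row $r$. By minimality, deleting $r$ lowers $\Phi$ by more than $4t^2K|R_1|$. Hence $\ncols{C_r^0}+\ncols{C_r^1}>2tK|R_1|$.

For $R\subseteq R_1$ put
$$\Psi(R)=\sum_{r\in R}\sum_e\Phi(C_r^e|_{R\setminus\{r\}}).$$
We have $\Psi(R_1)>2tK|R_1|^2$. Choose a minimal nonempty $R$ with $\Psi(R)>2tK|R|^2$, and put $n=|R|$ and $A=A_0|_R$. Again $n\ge2$.

Let $\Lambda$ be the total decrease of $\Phi(C_r^e|_{R\setminus\{r\}})$ on deleting row $u$, summed over $e$ and over distinct $r,u\in R$. Then
$$(n-1)\Psi(R)-\Lambda=\sum_{u\in R}\Psi(R\setminus\{u\})\le 2tKn(n-1)^2,$$
so $\Lambda>2tKn(n-1)$. A merging pair that contributes to $\Lambda$ has $(e',\gamma)$ at least $t$ times and $(1-e',\gamma)$ at least once in $C_r^e|_{R\setminus\{r\}}$, for some $e'$. Then $\gamma$ is a column of $Q(r,u,(1-e,1-e'))$. Each pair contributes at most $2t$, and the lemma follows.
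\end{proof}

Set $g=3t$. By the theorem of Balogh and Bollob\'as \cite{BB}, there is a constant $c$ such that every simple matrix with more than $c$ columns contains $I_g$, $I_g^c$ or $T_g$.

We need two more definitions. Three rows of a matrix $B$ form a \emph{bad triple} if, in some order, they show each of $011$ and $101$ at least $t$ times, each of $001$ and $010$ at least once, and one of $000$, $111$. Equivalently, they show two different patterns of sum 2 at least $t$ times each, the pattern of sum 1 lying below both, a second pattern of sum 1, and a constant pattern.

A \emph{fan} in $B$ with \emph{root} $r$ consists of columns $h_1,\dots,h_g$, called its \emph{members}, and rows $s_1,\dots,s_g$ other than $r$, such that:
\begin{itemize}
\item $\mu(h_i,B)\ge t$ and $h_i(r)=0$;
\item the column $h_i+r$, obtained by changing that 0 to 1, occurs in $B$;
\item $h_i(s_j)=0$ if and only if $i=j$.
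\end{itemize}

\begin{lemma}\label{fans}
Let $B$ have $n$ rows and no bad triple. A collection of fans in $B$, in which fans with the same root share no member, has at most $48tn$ fans.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{four}]
The product $I\times I$ has no column of sum 3, which gives the lower bound. Let $G=G_i(t)$, and let $A$ be any $n$-rowed matrix with $G\not\prec A$. By Lemma~\ref{squares} it suffices to show that $\sum_{r\ne u}\sum_p\ncols{Q(r,u,p)}=O(n^2)$.

The matrix $G$ has a pair of rows missing $11$, a pair missing $00$, and an ordered pair missing $01$. Only its columns of sum 2 are repeated.

If $T_g\prec Q(r,u,p)$, two rows of $Q(r,u,p)$ show each of $00,10,11$ at least $t$ times. Together with $r,u$ they show all twelve corresponding patterns at least $t$ times in $A$. Then $G\prec A$, so this does not happen.

If $I_g\prec Q(r,u,p)$, two rows show $10$ and $01$, and show $00$ at least $t$ times. Together with $r,u$ they show twelve patterns in $A$. Each occurs at least $t$ times, except possibly $(p,10)$ and $(p,01)$. The same holds for $I_g^c$ with $11$ in place of $00$. When $p\in\{00,11\}$ the exceptions have odd sum, so $G\prec A$. Hence $\ncols{Q(r,u,p)}\le c$ for these $p$.

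For $G_3(t)$ the same conclusion holds when $p\in\{10,01\}$. Indeed, we may take $r,u$ as rows $3,4$ in whichever order makes the repeated columns avoid $p$. This finishes the proof for $G_3(t)$.

Now let $G$ be $G_1(t)$ or $G_2(t)$. Since $Q(r,u,01)=Q(u,r,10)$, we only need $p=10$. Split the columns of each $Q(r,u,10)$ into at most $c$ leftover columns and sets of $g$ columns, each set showing $I_g$ or $I_g^c$ on some rows.

Fix $u$. Define a matrix $B$ on the other rows by giving $\beta$ multiplicity $\mu((0,\beta),A)$ if $\mu((1,\beta),A)\ge t$, and multiplicity 0 otherwise. The first entry here is in row $u$. Each set showing $I_g^c$ in $Q(r,u,10)$ gives a fan in $B$ with root $r$.

Suppose that $(x,y,z)$ is a bad triple of $B$, in the order of the definition. Every pattern of $B$ occurs at least $t$ times in $A$ with a 1 in row $u$. Thus $A$ has $G_2(t)$ on rows $(x,y,z,u)$. It also has $G_1(t)$, on rows $(x,y,z,u)$ if the constant pattern is $000$, and on rows $(x,u,z,y)$ if it is $111$.

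So $B$ has no bad triple. By Lemma~\ref{fans}, summed over $u$, there are at most $48tn^2$ sets showing $I_g^c$. Complementing $A$ preserves $G\not\prec A$, interchanges the roles of $r$ and $u$, and interchanges $I_g$ and $I_g^c$. Hence the same bound holds for the sets showing $I_g$. The required sum is at most $(4c+192tg)n^2$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{fans}]
For a fan $H$, let $N(H)$ be the set of rows that are not constant on its members. It is nonempty and does not contain the root. In the first three claims $H$ has root $r$.

\medskip\noindent{\bf Claim 1.} \emph{A row $x\in N(H)$ is 0 on at most $t$ members.}

Otherwise choose $i$ with $h_i(x)=0$, and look at rows $(r,s_i,x)$. The columns $h_i$ and $h_i+r$ give $000$ and $100$. The other members with $x=0$ give $010$, and on adding $r$ they give $110$ at least $t$ times. A member with $x=1$ gives $011$ at least $t$ times. This is a bad triple.

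\medskip\noindent{\bf Claim 2.} \emph{If $x\in N(H)$ and $h_l(x)=1$, then each of $101$, $110$ occurs fewer than $t$ times in $B$ on rows $(r,x,s_l)$.}

The members show $001$ and $010$. By Claim 1 some member shows $011$, which therefore occurs at least $t$ times. Adding $r$ to that member gives $111$. So $t$ copies of either stated pattern would give a bad triple.

\medskip\noindent{\bf Claim 3.} \emph{If $z\ne r$ is 0 on all members and $x\in N(H)$, then each of $101$, $110$ occurs fewer than $t$ times in $B$ on rows $(z,r,x)$.}

The members show $000$ and $001$. Adding $r$ gives $010$, and by Claim 1 it gives $011$ at least $t$ times. We conclude as before.

\medskip\noindent{\bf Claim 4.} \emph{Draw an arc from the root of each fan $H$ to every row of $N(H)$. The resulting digraph is acyclic.}

Consider a directed walk $z=x_0,x_1,x_2,\dots$, where $H_i$ has root $x_i$ and $x_{i+1}\in N(H_i)$. We prove two statements by induction on $i$:
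\begin{itemize}
\item row $z$ is 0 on all members of $H_i$;
\item for some row $y\ne x_{i+1}$, at most $2t-2$ columns of $B$ have a 1 in row $z$ and different entries in rows $x_{i+1},y$.
\end{itemize}
The first statement gives $x_{i+1}\ne z$, which proves the claim.

For $i=0$ use Claim 2. Assume both statements for $i$. If a member $h$ of $H_{i+1}$ has $h(z)=1$, then one of $h$ and $h+x_{i+1}$ is counted in the second statement. So there are at most $2t-2$ such members, and $z$ is 0 on more than $t$ members. By Claim 1 it is 0 on all of them. Claim 3 now gives the second statement for $i+1$, with $y=x_{i+1}$.

\medskip
Order the rows so that all arcs go forward, and assign each fan $H$ to the first row of $N(H)$. We show that at most $48t$ fans of the collection are assigned to any row $s$.

\medskip\noindent{\bf Claim 5.} \emph{Fewer than $16t$ fans assigned to $s$ have the same root $r$.}

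Suppose there are $16t$. In the $i$th fan choose members $a_i,b_i$ with $a_i(s)=0$ and $b_i(s)=1$. Let $y_i$ be the row among its $s_1,\dots,s_g$ in which $b_i$ is 0, so that $a_i(y_i)=1$.

Apply Claim 2 on rows $(r,s,y_i)$ to the columns $a_j+r$ and $b_j+r$. For each $i$, at most $2t-2$ indices $j$ have $a_j(y_i)=1$ or $b_j(y_i)=0$. The graph joining such pairs $i\ne j$ has average degree at most $4t-4$. It therefore has four independent vertices, say $1,2,3,4$.

On rows $y_1,y_2,y_3$, the columns $b_1,b_2,b_3$ show all patterns of sum 2, each at least $t$ times. The columns $a_1,a_2,a_3$ show all patterns of sum 1, and $a_4$ shows $000$. This is a bad triple.

\medskip\noindent{\bf Claim 6.} \emph{The fans assigned to $s$ have at most three distinct roots.}

Suppose that $H_1,\dots,H_4$ have distinct roots $r_1,\dots,r_4$. Each $r_j$ precedes $s$, so it is constant on the members of each $H_i$. Write $i\to j$ if that constant is 1.

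If neither $i\to j$ nor $j\to i$, look at rows $(r_i,r_j,s)$. The fan $H_i$ gives $000$, $001$, $100$, and $101$ at least $t$ times. The fan $H_j$ gives $011$ at least $t$ times. This is a bad triple.

Hence every pair carries an arrow. A tournament on four vertices has a transitive triple, so there are $l,i,j$ with $l\to i$, $l\to j$ and $i\to j$. On rows $(r_i,r_j,s)$, the members of $H_l$ give $111$, and give $110$ at least $t$ times. Those of $H_i$ give $010$, and give $011$ at least $t$ times. Those of $H_j$ give $001$ or $100$. This too is a bad triple.

\medskip
Claims 5 and 6 give the bound $48t$.
\end{proof}

\section{The Leading Constant}\label{leading}

Throughout this section $F=t\cdot F_{0,k,k,0}$.

For the lower bound in Theorem~\ref{constant}, take the sets $[i-1]\cup Y$, with $i\in[m]$ and $Y\subseteq\{i+1,\dots,m\}$, such that either $|Y|=k-1$, or $|Y|=k$ and $\min Y\le i+t-1$. They are distinct because $i$ is the least missing element. Let $S,T$ be disjoint $k$-sets with $\min T<\min S$. A member containing $S$ and missing $T$ has $i\le\min T$, and hence $Y=S$. There are at most $t-1$ such members. Therefore
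\begin{equation}\label{lower}
\forb(m,F)\ge\sum_{d=0}^{t-1}\binom{m-d}{k}.
\end{equation}

For the upper bound we use two simple lemmas. The first is the standard argument for $k=1$, and it gives $\forb(m,t\cdot I_2)\le tm-t+2$.

\begin{lemma}\label{one}
Let $B$ be an $s$-rowed matrix, not necessarily simple, with $t\cdot I_2\not\prec B$. After deleting at most $(t-1)(s-1)$ columns, the rest form a chain under inclusion.
\end{lemma}

\begin{proof}
Order the rows by nonincreasing row sum. On two consecutive rows $01$ occurs no more often than $10$, and hence at most $t-1$ times. Delete all these columns. The others are initial segments.
\end{proof}

\begin{lemma}\label{avoid}
Let $X_1,\dots,X_n$ be pairwise disjoint sets, and let $E_1,\dots,E_n$ have size at most $e$. If $n\ge2e+2$, there are $i\ne j$ with $E_i\cap X_j=E_j\cap X_i=\emptyset$.
\end{lemma}

\begin{proof}
At most $ne<\binom n2$ ordered pairs $(i,j)$ have $E_i\cap X_j\ne\emptyset$.
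\end{proof}

Now let $k\ge2$, and let $A$ be simple and $m$-rowed with $F\not\prec A$. By \cite{AL} there is a constant $C$ such that
\begin{equation}\label{shatter}
\hbox{$A$ has at most $C|R|^k$ distinct traces on each nonempty set $R$ of rows.}
\end{equation}
We will use three standard results.
\begin{itemize}
\item \emph{Haussler's packing lemma} (\cite{Ha}; see \cite[Section 5.3]{Ma}). Under (\ref{shatter}), for $1\le\delta\le m$, any set of columns with pairwise Hamming distances greater than $\delta$ has size at most $C'(m/\delta)^k$. Here $C'$ depends only on $C$ and $k$.
\item \emph{Erd\H os's theorem} \cite{Er}. Given $\gamma>0$ and $N$, for large $m$ every subset of $[m]^k$ of size at least $\gamma m^k$ contains a product of $k$ sets of size $N$.
\item \emph{The product Ramsey theorem} \cite{GRS}. Given $n$ and a number of colours, for large $N$ every colouring of $\binom{[N]}2\times[N]^{k-1}$ is constant on some $\binom{Y_1}2\times Y_2\times\cdots\times Y_k$ with all $|Y_h|=n$.
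\end{itemize}

We first delete a small proportion of the columns so that the others are close to a chain. We then distribute them among cells of $M^k$ points, and show that almost every cell receives at most about $tM^k$ columns.

Fix $\varepsilon>0$. The constants $\delta$, $p$, $M$ are chosen in that order, and then $m\to\infty$. Constants implicit in $O(m^k/p)$, $O(w)$ and $O(p)$ do not depend on $p$ or $M$.

\medskip\noindent{\bf Step 1. Windows.}
Choose an integer $\delta\ge1$ with $tC'\delta^{-k}\le\varepsilon$. Delete every column that has fewer than $t$ columns of $A$, itself included, within distance $\delta$. A greedy choice finds at least a fraction $1/t$ of these columns with pairwise distances greater than $\delta$. So at most $\varepsilon m^k$ are deleted.

Put $D=2t\delta+k$. Two remaining columns $\alpha,\beta$ cannot have both $|\alpha\setminus\beta|\ge D$ and $|\beta\setminus\alpha|\ge D$. For $t$ columns near $\alpha$ and $t$ columns near $\beta$ agree with $\alpha$ and $\beta$ respectively outside $2t\delta$ rows, and they would give $F$. List the remaining columns by nondecreasing size, and call the position of a column in this list its \emph{time}. Then
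\begin{equation}\label{oneway}
|\alpha\setminus\beta|\le D\quad\hbox{whenever $\alpha$ precedes $\beta$.}
\end{equation}

Let $w=\lceil m/p\rceil$. Divide the list into at most $p+1$ nonempty \emph{blocks} according to $\lfloor|\alpha|/w\rfloor$. Let $a_j,b_j$ be the first and last columns of block $j$. Let $Z$ be the union of the sets $a_j\setminus b_j$ and $b_j\setminus a_{j+1}$, whose size is bounded independently of $m$.

Outside $Z$ we have $a_1\subseteq b_1\subseteq a_2\subseteq\cdots$. Order the rows outside $Z$ so that these sets are initial segments. Then $W_j=(b_j\setminus a_j)\setminus Z$ is a possibly empty interval of size at most $w+D\le2w$. Cut the gaps before, between and after the $W_j$ into intervals of size at most $2w$. Together with the $W_j$ this gives $O(p)$ intervals, called \emph{windows}.

The \emph{home} of a column in block $j$ is $W_j$. Its \emph{background} is 1 on earlier windows and 0 on later windows. A \emph{deviation} is a row outside $W_j\cup Z$ in which the column differs from its background. By (\ref{oneway}), each column has at most $2D$ deviations.

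\medskip\noindent{\bf Step 2. Near and far columns.}
Call a $k$-set $X$ of rows, with a prescribed value in each row, \emph{crowded} if $t$ columns deviate in every row of $X$ and take the prescribed values there. Classify crowded sets by the number of rows of each value in each window.

No class has $4tD+2$ pairwise disjoint members. Otherwise Lemma~\ref{avoid} gives two of them, $X$ and $X'$, such that the $t$ witnesses for either do not deviate on the other. Pair each row of $X$ with a row of $X'$ having the same window and value. On every pair, one group of witnesses shows $10$ and the other shows $01$. This gives $F$.

So a bounded set of rows meets all crowded sets. Move these rows out of their windows and into $Z$; they no longer count as deviations. Now
\begin{equation}\label{few}
\hbox{each $k$-set of rows consists of deviations of at most $2^kt$ columns.}
\end{equation}

We record a counting estimate. Given sets $Y_j$ of $O(w)$ rows, consider the columns whose deviations outside $Y_j$ meet at most $k-2$ windows, where $j$ is the block of the column. Once $j$ and those windows are chosen, such a column is determined by its trace on the union of $Y_j$, $Z$, $W_j$ and those windows. By (\ref{shatter}), their number is
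\begin{equation}\label{thin}
O(p^{k-1}w^k)=O(m^k/p).
\end{equation}

Delete these columns for $Y_j=\emptyset$. Also delete all columns having at least $k$ deviations that together meet at most $k-1$ windows. Each has $k$ deviations of which two share a window, so (\ref{few}) bounds their number by $O(wm^{k-1})=O(m^k/p)$.

Each remaining column is of one of two kinds. It is \emph{far} if its deviations meet at least $k$ windows. It is \emph{near} if it has exactly $k-1$ deviations, in distinct windows. For a near column $\alpha$, write $S(\alpha)$ for the set of its deviations. Near columns with an empty home are determined by their block, $S(\alpha)$ and their trace on $Z$. There are $o(m^k)$ of them, and we delete them.

\medskip\noindent{\bf Step 3. Ordering a home window.}
Fix $j$ and $a$. In this step we consider the \emph{class} $(j,a)$ of near columns in block $j$ with exactly $a$ deviations after $W_j$.

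For $x\in W_j$ and a time $i$, let $\mathcal E(x,i)$ consist of the sets $S$ for which at least $t$ columns $\alpha$ of the class have $S(\alpha)=S$, $\alpha(x)=1$ and time at most $i$. Define $\mathcal L(x,i)$ in the same way, with $\alpha(x)=0$ and time at least $i$.

Put $n_0=2tD+2$. Call a family \emph{large} if it has $kn_0$ pairwise disjoint members. Let $\theta(x)$ be the first time at which $\mathcal E(x,i)$ is large, or $\infty$ if there is none. Let $\eta(x)$ be the last time at which $\mathcal L(x,i)$ is large, or $-\infty$ if there is none. Call $x$ \emph{active} at time $i$ if $\theta(x)\le i\le\eta(x)$.

We claim that fewer than $2n_0$ rows are active at any time $i$. Let $\rho$ be the column at time $i$ in the list of Step 1. Suppose that $\rho$ is 0 in $n_0$ active rows $x_1,\dots,x_{n_0}$. Choose pairwise disjoint $S_q\in\mathcal E(x_q,i)$, each with $t$ witnesses. By (\ref{oneway}), each witness is 1 in at most $D$ of the rows $x_1,\dots,x_{n_0}$. Lemma~\ref{avoid} gives $q\ne q'$ such that the witnesses for $q$ are 0 in $x_{q'}$, and conversely.

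On $S_q\cup S_{q'}\cup\{x_q,x_{q'}\}$ the two groups of witnesses show complementary patterns. Each pattern has $a+(k-1-a)+1=k$ ones, so we obtain $F$. If $\rho$ is 1 in $n_0$ active rows, the same argument applies with $\mathcal L$. This proves the claim.

The nested families $\mathcal E(x,i)$ with $i<\theta(x)$ are not large, so at most $k^2n_0$ rows meet all their members. The same holds for the families $\mathcal L(x,i)$ with $i>\eta(x)$. Let $Y_j$ be the union of these sets of rows over all $x\in W_j$ and all $a$. Then $|Y_j|=O(w)$. Delete the near columns of block $j$ for which $S(\alpha)$ meets $Y_j$. By (\ref{thin}) this costs $O(m^k/p)$ columns in all.

For the class $(j,a)$, order $W_j$ by nondecreasing $\theta$. For a column of the class at time $i$, extend its background to $W_j$ by putting 1 exactly in the rows with $\theta(x)\le i$. A \emph{local deviation} is a row of $W_j$ in which the column differs from this background.

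If a local deviation $x$ is inactive at time $i$, then either its value is 1 and $i<\theta(x)$, or its value is 0 and $i>\eta(x)$. The choice of $Y_j$ therefore gives
\begin{equation}\label{localfew}
\begin{array}{c}
\hbox{for each $x$ and $S$, fewer than $2t$ near columns $\alpha$ have}\\
\hbox{$S(\alpha)=S$ and an inactive local deviation at $x$.}
\end{array}
\end{equation}
Here $x$ and $S$ determine the class. Delete the near columns with more than $1/\varepsilon$ inactive local deviations. By (\ref{localfew}) there are at most $2t\varepsilon m^k$ of them.

Choose $p$ so large that the terms $O(m^k/p)$ total at most $\varepsilon m^k$. We have deleted at most $(2t+2)\varepsilon m^k+o(m^k)$ columns. Each remaining column has at most $K=2D+2n_0+\lceil1/\varepsilon\rceil$ deviations, counting local ones.

\medskip\noindent{\bf Step 4. Cells.}
Consider each $k$-tuple $V_1<\dots<V_k$ of nonempty windows. If $V_h=W_j$, give it the order belonging to the class $(j,k-h)$. Otherwise order it arbitrarily. Cut $V_h$ into consecutive \emph{segments} of $M$ rows, with at most one shorter segment.

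A \emph{cell} is a product $Q_1\times\cdots\times Q_k$ of segments, one from each $V_h$. It is \emph{full} if all its segments have $M$ rows. Its \emph{points} are viewed as $k$-sets of rows. A \emph{line in direction $h$} is obtained by fixing all coordinates except the $h$th. There are at most $\binom mk/M^k$ full cells and $O(m^{k-1})$ other cells.

We assign each remaining column to one cell. For a far column, choose $k$ deviations in distinct windows as its point.

For a near column $\alpha$, its home and the windows meeting $S(\alpha)$ form a tuple. Let its home be $V_h$. Let $Q(\alpha)$ be the segment of $V_h$ containing the last row with background 1, or the first segment if there is no such row. There are two cases.
\begin{itemize}
\item If $\alpha$ has an inactive local deviation $x\notin Q(\alpha)$, choose one and take $S(\alpha)\cup\{x\}$ as its point.
\item Otherwise call $\alpha$ a \emph{cut column}, and give it the line $\{S(\alpha)\cup\{x\}:x\in Q(\alpha)\}$.
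\end{itemize}
A column is assigned to the cell containing its point or line. By (\ref{few}) and (\ref{localfew}), each point belongs to at most $K_1=2^kt+2kt$ columns.

For a segment $Q$ of $V_h$, let $Q^+$ consist of $Q$, $Z$, and the earlier rows of $V_h$ that are active at time $\theta(q)$, where $q$ is the first row of $Q$. The last set is taken to be empty if $V_h$ is not a home window or $\theta(q)=\infty$. Thus $|Q^+|\le M+|Z|+2n_0$.

\emph{A cut column $\alpha$ is determined by its line and its trace on $Q(\alpha)^+$.} Indeed, let $i$ be its time, and let $x\notin Q(\alpha)$ be a local deviation. Then $x$ is active, so it has background 1 and precedes $Q(\alpha)$. Hence $\theta(x)\le\theta(q)\le i\le\eta(x)$, and $x\in Q(\alpha)^+$.

In particular, the number of columns assigned to a cell is bounded independently of $m$.

\begin{lemma}\label{cells}
There is a constant $K_2$, independent of $M$, such that all but $o(m^k)$ full cells receive at most $tM^k+K_2M^{k-1}$ columns.
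\end{lemma}

\begin{proof}
Take $K_2=t(z+2n_0)+1+2KK_1$, where $z$ is a bound on $|Z|$ independent of $m$ and $M$. Suppose that, for some $\gamma>0$ and arbitrarily large $m$, a tuple of windows has $\gamma m^k$ overloaded full cells.

Number the columns assigned to each cell. Colour the cell by recording, for each column, its kind (far, cut, or other near), its home coordinate if it is near, the position of its point or line, and its traces on $Q_1^+,\dots,Q_k^+$. Here each $Q_h^+$ is listed in a fixed order, beginning with $Q_h$. The number of colours is bounded. By Erd\H os's theorem, there is an arbitrarily large product of sets of segments whose cells are overloaded and all have the same colour.

Apply the product Ramsey theorem in each coordinate in turn. We obtain $n=K+t+3$ segments in each coordinate, numbered $1,\dots,n$ in order, with the following property. The trace of the $q$th column of the cell $(c_1,\dots,c_k)$ on segment $c\ne c_h$ of coordinate $h$ depends only on $q$, on $h$, and on whether $c<c_h$ or $c>c_h$. We call the collection of $q$th columns of these $n^k$ cells an \emph{object}. It has a point or line, viewed as a position within a cell. Write $x^c$ for the row at position $x$ in segment $c$ of a given coordinate.

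A column has at most $K$ deviations, and its background is nonconstant on at most one of the segments. Taking $c_h=n$, we see that the common trace on earlier segments is constant, and equals the background on one of them. Taking $c_h=1$ gives the same for later segments. Consequently, in each coordinate $h$, an object has one of two forms.
\begin{itemize}
\item It is \emph{spiked} at the position $x_h$ of its point or line. This means that it has a value $v$ in row $x_h^{c_h}$, and the value $1-v$ throughout the other $n-1$ segments.
\item It is \emph{split}. This means that it is 1 throughout the earlier segments and 0 throughout the later ones.
\end{itemize}
This is immediate outside the home coordinate, where every object is spiked. In the home coordinate the background is nonincreasing, so a cut column is split. If instead the point has value 1 there, then later segments are 0, and the object is spiked or split according to its value on earlier segments. The case of value 0 is symmetric.

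An object split in coordinate $h$ has spikes of value 0 in coordinates before $h$, and of value 1 in coordinates after $h$. These spikes specify a line in direction $h$, which we call \emph{occupied}.

We will use the following observation. If an object is spiked at $x_h$, then by choosing $c_h=1$ or $c_h=n$ we can make it show either $10$ or $01$, as we please, on $(x_h^1,x_h^n)$.

\medskip\noindent\emph{(i) Distinct occupied lines are disjoint.}
Suppose that objects $\alpha,\beta$ are split in coordinates $h<l$, and that their lines meet at $(x_1,\dots,x_k)$. Choose their cells as in the table, where the last two columns give the patterns on $(x_i^1,x_i^n)$.
$$\begin{array}{c|cc|cc}
\hbox{coordinate}&c_i\hbox{ for }\alpha&c_i\hbox{ for }\beta&\alpha&\beta\\ \hline
i<h&n&1&10&01\\
i=h&2,\dots,t+1&1&10&01\\
h<i<l&1&1&10&01\\
i=l&n&2,\dots,t+1&01&10\\
i>l&1&n&10&01
\end{array}$$
This gives $t$ columns from each object, forming $F$.

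\medskip\noindent\emph{(ii) A point on no occupied line belongs to at most $t-1$ objects.}
Such objects are spiked in every coordinate. Each has a column showing $10$ on all $k$ pairs $(x_h^1,x_h^n)$, and a column showing $01$ on all of them. Thus $t$ objects would give $F$.

\medskip\noindent\emph{(iii) An occupied line carries at most $tM+K_2$ objects.}
Let its direction be $h$. We count the cut objects with this line and the objects whose point lies on it. By (i), all are spiked at the same position in each coordinate other than $h$. Let $Q$ be segment 1 of coordinate $h$, and form the matrix of their traces on $Q^+$, using cells with $c_h=1$. By the colouring, these traces do not depend on the other coordinates of the cell.

This matrix has no $t\cdot I_2$. Otherwise, in the other $k-1$ coordinates we could make one group of $t$ objects show $10$ and the other show $01$, giving $F$. By Lemma~\ref{one}, after removing at most $(t-1)|Q^+|$ objects the traces form a chain.

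The remaining cut objects have distinct traces, so there are at most $|Q^+|+1$ of them. Every other object has constant background on $Q$. It differs from that constant in at most $K$ rows of $Q$, including the row of its point. In a chain, the traces with at most $K$ ones have all their ones in a common set of at most $K$ rows, and likewise for zeros. So these objects use at most $2K$ points, and there are at most $2KK_1$ of them. The total is at most $t|Q^+|+1+2KK_1\le tM+K_2$.

\medskip
By (i) there are at most $M^{k-1}$ occupied lines. Now (ii) and (iii) give at most $tM^k+K_2M^{k-1}$ objects, contradicting the choice of overloaded cells.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{constant}]
The lower bound is (\ref{lower}), and Lemma~\ref{one} handles $k=1$. For $k\ge2$, the exceptional cells and the cells that are not full receive $o(m^k)$ columns in all. Hence
$$\ncols A\le\Bigl(t+\frac{K_2}{M}\Bigr)\binom mk+(2t+2)\varepsilon m^k+o(m^k).$$
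Let $m\to\infty$, then $M\to\infty$, and finally $\varepsilon\to0$.
\end{proof}

\section{Consequences for the Conjecture}\label{consequences}

The following classification is known \cite{survey}. We include the short argument so that Theorem~\ref{four} can be applied directly.

\begin{lemma}\label{classify}
If $F$ has four rows and $X(F)\le3$, then $F\prec G_i(t)$ for some $i$ and $t$.
\end{lemma}

\begin{proof}
In any copy of $F$ in a 3-fold product, two rows lie in the same factor. From $I\times I\times I$ we obtain a \emph{low} pair of rows, missing $11$, and see that columns of sum 3 are not repeated. From $I^c\times I^c\times I^c$ we obtain a \emph{high} pair, missing $00$, and see that columns of sum 1 are not repeated. In particular there are no columns of sum 0 or 4. From $T\times T\times T$ we obtain rows $i\ne j$ with $x_i\le x_j$ in every column.

If a low pair and a high pair share exactly one row, then $F\prec G_2(t)$ for large $t$. Assume that this never happens. Then no row is constant, so $\{i,j\}$ is neither low nor high. We may take $\{1,2\}$ to be low, and one of $\{1,2\}$, $\{3,4\}$ to be high.

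If $j\in\{1,2\}$, then $i\in\{3,4\}$ and $\{i,3-j\}$ is low, contrary to our assumption. So $j\in\{3,4\}$. If $\{3,4\}$ is high, then $i\in\{1,2\}$ and $F\prec G_1(t)$. If $\{1,2\}$ is high, then $i\in\{1,2\}$ would make $\{3-i,j\}$ high, again a contradiction. Thus $i\in\{3,4\}$ and $F\prec G_3(t)$.
\end{proof}

\begin{cor}
Every $4$-rowed $F$ with $X(F)\le3$ has $\forb(m,F)=O(m^2)$. Conjecture~\ref{grand} holds for all $4$-rowed $F$.
\end{cor}

\begin{proof}
The first statement follows from Lemma~\ref{classify} and Theorem~\ref{four}. It covers $F_6(t)$ and $F_7(t)$, and the other $4$-rowed cases were already established \cite{AL,survey}.
\end{proof}

We have not settled the conjecture for five rows. Our proof of Theorem~\ref{constant} also gives no useful rate of convergence. In view of (\ref{lower}), it is natural to ask whether the error term is $O(m^{k-1})$.

\end{document}
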